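\documentclass[a4paper,10pt,oneside]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Lexp}{\mathcal{L}_{exp}}
\newcommand{\LW}{\mathcal{L}_{W}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conj}{Conjecture}
\newenvironment{Remark}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Remark.}]}{\end{trivlist}}
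\newenvironment{notation}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Notations.}]}{\end{trivlist}}
\newenvironment{MainTheorem}{\begin{trivlist}\item[\hskip \labelsep {\bfseries Main theorem.}]}{\end{trivlist}}

\title{$p$-adic exponentiation, zero testing and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E(x)=\exp(px)$ for odd $p$, and $E(x)=\exp(4x)$ for $p=2$. We give a short proof of Mariaule's theorem that the $p$-adic Schanuel conjecture implies the decidability of $(\Zp,+,\cdot,0,1,E)$. The proof rests on one algorithm, which recognises the zero series in the Weierstrass system generated by $E$. It uses neither desingularization nor effective model-completeness.
\end{abstract}

\section{Introduction}

The ring $\Zp$ has a decidable theory by the work of Ax and Kochen \cite{AK} and of Ershov \cite{Ershov}. It also carries an exponential map. Put $\rho=p$ if $p$ is odd and $\rho=4$ if $p=2$. The series $E(X)=\exp(\rho X)$ converges on $\Zp$ and satisfies $E(x+y)=E(x)E(y)$. The resulting structure, in the language $\Lexp=(+,\cdot,0,1,E)$, is called the $p$-adic exponential ring.

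A.~Macintyre and A.~Wilkie \cite{MW} deduced the decidability of the real exponential field from Schanuel's conjecture, and A.~Berarducci and F.~Gallinaro \cite{BG} recently gave another proof. The $p$-adic counterpart is due to N.~Mariaule \cite{Mar2}. Our purpose is to prove it more simply.

\begin{MainTheorem}
The $p$-adic Schanuel conjecture implies that $(\Zp,+,\cdot,0,1,E)$ has a decidable theory.
\end{MainTheorem}

The conjecture is stated in section \ref{sec:exist}. According to \cite{Bleybel}, a proof of it was announced by OpenAI in December 2026. We have not examined that proof and keep the conjecture as a hypothesis.

The argument of \cite{Mar2} has two large parts. Existential sentences are treated by a $p$-adic version of Wilkie's desingularization theorem \cite{Wilkie}, followed by the method of \cite{MW}. Arbitrary sentences are reduced to existential ones by the effective model-completeness theorem of the companion paper \cite{Mar1}. That theorem requires explicit bounds at each step of the quantifier elimination of J.~Denef and L.~van den Dries \cite{DvdD}, and the bounds come from counting zeros by tropical analytic geometry.

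We avoid both parts by applying Schanuel's conjecture before the elimination, and to functions as well as numbers. Let $W$ be the Weierstrass system generated by $E$. The only ineffective step in the elimination is the choice of an identity
$$f(X,Y)=\sum_{\alpha\in S}a_\alpha(X)\,g_\alpha(X,Y),$$
where $S$ is finite and the $a_\alpha$ are coefficients of $f$. If identities in $W$ can be tested, this one can be found by search, and no bound is needed. Now a series is zero exactly when it vanishes at the generic point of the unit polydisc. In section \ref{sec:W}, we express this by an existential sentence over an algebraically closed valued field. In section \ref{sec:exist}, we enumerate the true sentences of this kind. There Ax's theorem shows that, once linear relations are removed, \emph{every} solution is non-singular, so there is nothing to desingularize. Section \ref{sec:dec} carries out the elimination. It gives the main theorem for a larger language, which includes the trigonometric functions of \cite{Mar2}.

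Several ideas are borrowed. Weierstrass systems of existentially definable functions go back to van den Dries \cite{vdD} and, over $\Zp$, to Macintyre (see the account in \cite{Mar1}). A system like $W$, with codes for its elements, appears in \cite{Mar1}, where the relevance of comparing codes is also noted. Lemma \ref{lem:finite} is a form of the finiteness lemma of \cite{DvdD} and \cite{CL}, and lemma \ref{lem:step} follows the elimination step of \cite{DvdD}. The certificates of proposition \ref{prop:re} are modelled on those of \cite{MW} and \cite{Mar2}. Zero tests for constants under Schanuel's conjecture were studied by D.~Richardson \cite{Richardson}, and elimination for power series with a zero test by J.~van der Hoeven \cite{vdH}. Our use of Ax's theorem is in the spirit of J.~Kirby \cite{Kirby}.

No result of \cite{Mar1} or \cite{Mar2} is used. Besides Ax's theorem, we quote standard commutative algebra, Weierstrass division, quantifier elimination and decidability for $\Qp$ and for algebraically closed valued fields, and the following form of Hensel's lemma \cite[III, \S4]{Bourbaki}.

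\begin{theorem}[Hensel's lemma]\label{thm:hensel}
Let $R$ be a complete discrete valuation ring. Let $f$ be a system of $s$ restricted power series over $R$ in $s$ variables, with Jacobian determinant $J$. If $a\in R^s$ and $v(f(a))>2v(J(a))$, then $f$ has a zero $b\in R^s$ with $v(b-a)\geq v(f(a))-v(J(a))$.
\end{theorem}

\begin{notation}
Valuations are normalised by $v(p)=1$, and the valuation of a tuple is the least valuation of its entries. For a tuple of variables $X$, we write $\Zp\{X\}$ for the ring of restricted power series, those whose coefficients tend to $0$. It contains $E$ when $X$ is a single variable. We apply $E$ to tuples coordinatewise.
\end{notation}

\section{The Weierstrass system of the exponential}\label{sec:W}

Nothing in this section depends on Schanuel's conjecture. Let $Y$ be a single variable. Call $f\in\Zp\{X,Y\}$ \emph{regular of degree $e$} in $Y$ if its reduction modulo $p$ has degree $e$ in $Y$, with leading coefficient in $\Fp^\times$. By Weierstrass division \cite[5.2]{BGR}, each $g\in\Zp\{X,Y\}$ is then uniquely of the form $qf+r$, with $q\in\Zp\{X,Y\}$ and $r\in\Zp\{X\}[Y]$ of degree less than $e$. Taking $g=Y^e$ and $\omega=Y^e-r$ gives the \emph{preparation} $f=u\omega$. Here $\omega$ is monic of degree $e$, and $u$ is a unit congruent to a constant modulo $p$.

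Regularity is obtained from the substitution
\begin{equation}\label{eq:subst}
Y_i\longmapsto Y_i+Y_n^{N^{n-i}}\quad(i<n),\qquad Y_n\longmapsto Y_n,
\end{equation}
which is invertible over $\Z$. If the reduction of a series is a nonzero polynomial in $Y_1,\dots,Y_n$ alone, of degree less than $N$, then \eqref{eq:subst} makes the series regular in $Y_n$. Indeed, distinct monomials acquire distinct degrees in $Y_n$.

\begin{definition}
Let $W=(W_n)_{n\geq0}$ be the smallest family of sets $W_n\subseteq\Zp\{X_1,\dots,X_n\}$ such that:
\begin{enumerate}[(W1)]
\item $W$ contains $E$ and all polynomials over $\Z$, and is closed under composition;
\item if $f\in W_n$ is divisible by $p$ in $\Zp\{X\}$, then $f/p\in W_n$;
\item if $f,g\in W_{n+1}$ and $f$ is regular in the last variable, then the coefficients of the remainder of $g$ on division by $f$ lie in $W_n$.
\end{enumerate}
A \emph{code} for $f\in W_n$ is a finite construction of $f$ by these rules.
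\end{definition}

Each $W_n$ is a ring, and $W_n/pW_n=\Fp[X]$ by (W2). From a code for $f$ and an integer $k$ we can compute the polynomial $f\bmod p^k$, by induction on the code. In case (W3), the equation $g=qf+r$ with $\deg_Yr<e$ has a unique solution over $\Z/p^k\Z$, which we find by search. The side conditions of (W2) and (W3) can be read modulo $p$, so the set of codes is recursive. Algorithms will always handle elements of $W$ through codes.

\begin{lemma}\label{lem:closure}
The following series lie in $W$, and codes for them can be computed:
\begin{enumerate}[(a)]
\item the inverse of any $u\in W$ congruent to a nonzero constant modulo $p$;
\item the coefficients $a_\alpha(X)$ of any $f=\sum_\alpha a_\alpha(X)Y^\alpha\in W$, where $Y$ is a tuple;
\item for $f,g\in W$ with $f$ regular, the factors of the preparation $f=u\omega$ and the quotient of $g$ by $f$.
\end{enumerate}
\end{lemma}

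\begin{proof}
For (a), divide $Y$ by $uY-1$; the remainder is $1/u$. For (b), take remainders modulo powers of the $Y_i$, one variable at a time.

For (c), we have $\omega\in W$ by (W3). Divide $g$ by $\omega$, say $g=q\omega+r$, and let $T$ be a new variable. Since $Y-T$ divides $q(X,Y)-q(X,T)$, the remainder of $g$ on division by $(Y-T)\omega$ is $q(X,T)\omega+r$. Its coefficient of $Y^e$ is $q(X,T)$, so $q\in W$. The case $g=f$ gives $u\in W$, and the quotient of $g$ by $f$ is $q/u$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $X,Y$ be tuples and $f=\sum_\alpha a_\alpha(X)Y^\alpha\in W$. Then there are a finite set $S$ and series $g_\alpha\in W$ such that
\begin{equation}\label{eq:finite}
f(X,Y)=\sum_{\alpha\in S}a_\alpha(X)\,g_\alpha(X,Y).
\end{equation}
\end{lemma}

\begin{proof}
We first show by induction on $n$ that $W_n$ is Noetherian. By Cohen's theorem \cite[3.4]{Matsumura}, it suffices to show that each nonzero prime ideal $\pp$ is finitely generated. This is clear if $p\in\pp$, since $W_n/pW_n=\Fp[X]$. Otherwise, by (W2), $\pp$ contains some $h\not\equiv0\bmod p$. As $h$ is not a unit, $n\geq1$, and by \eqref{eq:subst} we may suppose that $h$ is regular. Then $W_n/(h)$ is a finite $W_{n-1}$-module by lemma \ref{lem:closure}(c), so it is Noetherian and $\pp$ is finitely generated.

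Now let $f\in W_n$, and let $I$ be the ideal of $W_n$ generated by all the $a_\alpha$. For each $k$, almost all $a_\alpha$ are divisible by $p^k$, so $f\in I+p^kW_n$ by (W2). By lemma \ref{lem:closure}(a), $p$ lies in the Jacobson radical of $W_n$. Krull's intersection theorem \cite[8.10]{Matsumura} gives $f\in I$.
\end{proof}

We next evaluate $W$ at a generic point. Fix $n\geq0$ and indeterminates $\xi=(\xi_1,\dots,\xi_n)$. Give $\Q(\xi)$ the Gauss valuation, for which the value of a polynomial is the least value of its coefficients. Let $K$ be the completion, $L$ an algebraic closure of $K$, and $\OO$ the valuation ring of $L$. Finite extensions of $K$ are complete, so restricted power series can be evaluated on $\OO$, and $\OO$ is an $\Lexp$-structure. For $f\in\Zp\{X_1,\dots,X_n\}$, the value $v(f(\xi))$ is again the least value of the coefficients. Hence
\begin{equation}\label{eq:generic}
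f=0\iff f(\xi)=0.
\end{equation}

We want to define the functions of $W$ existentially in $\OO$. The induction is easiest if we define them on all finite free algebras at once, as multiple roots then need no separate treatment. By an \emph{algebra of rank $d$} we mean a commutative $\OO$-algebra $B$ with a basis of $d$ elements, the first being $1$. It is described by its structure constants $s\in\OO^{d^3}$, and we identify its elements with their coordinates in $\OO^d$. Restricted power series can be evaluated on $B$, since the structure constants and the arguments involve only a finite extension of $K$.

\begin{lemma}\label{lem:definable}
From a code for $f\in W_m$ and an integer $d\geq1$, one can compute an existential $\Lexp$-formula $\varphi$ such that, for every algebra $B$ of rank $d$ with structure constants $s$, and all $b\in B^m$ and $z\in B$,
$$z=f(b)\iff\OO\models\varphi(s,b,z).$$
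\end{lemma}

\begin{proof}
We use induction on the code, for all $d$ simultaneously. Polynomials and composition are immediate. So is division by $p$, as $B$ is torsion-free.

Consider $E$. Let $M$ be the matrix of multiplication by $b$, so that $E(b)$ is the first column of $E(M)$. The eigenvalues of $M$ lie in $\OO$. By the Jordan normal form over $L$, a matrix $Z$ equals $E(M)$ if and only if there are matrices $A,\Lambda,N$ over $\OO$, with $\Lambda$ diagonal, such that
$$\det A\neq0,\qquad N^d=0,\qquad \Lambda N=N\Lambda,\qquad MA=A(\Lambda+N),$$
$$ZA=A\,E(\Lambda)\sum_{j<d}\frac{(\rho N)^j}{j!}.$$
After clearing denominators, this is an existential $\Lexp$-condition.

Finally, let $\sum_{i<e}r_i(X)Y^i$ be the remainder of $g$ on division by a regular series $h$ of degree $e$, with preparation $h=u\omega$. For a monic $\omega'\in B[Y]$ of degree $e$, put $B'=B[Y]/(\omega')$, and let $y$ be the class of $Y$. This is an algebra of rank $de$, whose structure constants are integer polynomials in $s$ and the coordinates of $\omega'$. In $B'$ we have $h(b,y)=u(b,y)\,\omega(b,y)$, and $u(b,y)$ is a unit. So $h(b,y)=0$ if and only if $\omega'$ divides $\omega(b,Y)$, that is, $\omega'=\omega(b,Y)$. In that case $g(b,y)=\sum_i r_i(b)y^i$. Therefore $z=r_i(b)$ if and only if, for some $\omega'$, we have $h(b,y)=0$ and $z$ is the coefficient of $y^i$ in $g(b,y)$. This is existential by the induction hypothesis for $h$ and $g$ in rank $de$.
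\end{proof}

\section{Existential sentences at the generic point}\label{sec:exist}

We keep the notation $\xi,K,L,\OO$. Our hypothesis is the following statement.

\begin{conj}[$p$-adic Schanuel conjecture]
If $t_1,\dots,t_m\in\Cp$ are $\Q$-linearly independent and $v(t_i)>1/(p-1)$ for all $i$, then
$$\trdeg_\Q\Q(t_1,\dots,t_m,\exp t_1,\dots,\exp t_m)\geq m.$$
\end{conj}

We combine it with its differential analogue.

\begin{theorem}[Ax {\cite[Theorem 3]{Ax}}]\label{thm:ax}
Let $\Delta$ be a set of derivations of a field of characteristic $0$, with field of common constants $C$. Let $y_1,\dots,y_k$ be $\Q$-linearly independent modulo $C$, and let $z_1,\dots,z_k$ be nonzero elements with $\delta z_i=z_i\,\delta y_i$ for all $\delta\in\Delta$. Then
$$\trdeg_CC(y,z)\geq k+\rank(\delta y_i)_{\delta\in\Delta,\,i\leq k}.$$
\end{theorem}

The derivations $\partial_i=\partial/\partial\xi_i$ preserve the valuation ring $\Z[\xi]_{(p)}$ of $\Q(\xi)$. So they extend by continuity to $K$, and then uniquely to $L$.

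\begin{lemma}\label{lem:constants}
We have $\partial_iE(a)=\rho E(a)\,\partial_ia$ for all $a\in\OO$. The common constants of $\partial_1,\dots,\partial_n$ in $L$ are algebraic over $\Qp$.
\end{lemma}

\begin{proof}
In a $K$-basis of $K(a)$, the map $\partial_i$ is coordinatewise differentiation plus a linear map. So it is continuous, and we may differentiate $E(a)$ term by term.

Let $a\in K\cap\OO$ be a common constant. The Taylor operators $\partial^\alpha/\alpha!$ preserve $\Z[\xi]_{(p)}$, hence its completion, and they kill $a$ for $\alpha\neq0$. So the residue $\bar a\in\Fp(\xi)$ satisfies $\bar a(\xi+T)=\bar a(\xi)$ for indeterminates $T$, which forces $\bar a\in\Fp$. Subtracting an integer, dividing by $p$ and repeating, we get $a\in\Zp$. Thus the constants of $K$ form $\Qp$. If $a\in L$ is a constant, differentiating its minimal polynomial over $K$ shows that the coefficients are constants.
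\end{proof}

The next lemma takes the place of desingularization. Let $U,V$ be $r$-tuples of variables. For a polynomial $F(U,V)$, put
$$F^{(i)}=\frac{\partial F}{\partial U_i}+\rho V_i\frac{\partial F}{\partial V_i},$$
so that $F^{(i)}(U,E(U))$ is the $i$th partial derivative of $F(U,E(U))$.

\begin{lemma}\label{lem:nonsingular}
Assume the $p$-adic Schanuel conjecture. Let $b_1,\dots,b_r$ be a basis of an additive subgroup $\Gamma\subseteq\OO$ containing $\xi_1,\dots,\xi_n$. Let $\pp\subseteq\Q(\xi)[U,V]$ be the ideal of the point $c=(b,E(b))$. Then there are $F_1,\dots,F_s\in\pp$ which generate $\pp$ after localisation at $\pp$, and such that the $s\times r$ matrix $(F_j^{(i)}(c))$ has rank $s$.
\end{lemma}

\begin{proof}
Put $t=\trdeg_{\Q(\xi)}\Q(c)$. The localisation at $\pp$ is a regular local ring of dimension $s=2r-t$, so its maximal ideal has $s$ generators $F_1,\dots,F_s\in\pp$. Let $l$ be the dimension of the kernel of $(F_j^{(i)}(c))$ in $L^r$. The rank is $r-l$, so we must show that $t\geq r+l$.

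For $w$ in this kernel, $F\mapsto\sum_iw_iF^{(i)}(c)$ is a derivation from the local ring to $L$. It kills the $F_j$, hence the maximal ideal. It therefore induces a derivation $\delta:\Q(c)\to L$ with
$$\delta\xi_j=0,\qquad\delta b_i=w_i,\qquad\delta E(b_i)=\rho E(b_i)w_i,$$
and we extend $\delta$ to $L$. A basis of the kernel gives derivations $\delta_1,\dots,\delta_l$. Let $\Delta=\{\partial_1,\dots,\partial_n,\delta_1,\dots,\delta_l\}$, with field of common constants $C$. Every $\delta\in\Delta$ satisfies $\delta E(\gamma)=\rho E(\gamma)\,\delta\gamma$ for $\gamma\in\Gamma$. The restrictions of these $n+l$ derivations to $\Gamma$ are $L$-linearly independent, as one sees by evaluating first at $\xi$ and then at $b$.

The group $\Gamma/(\Gamma\cap C)$ is torsion-free. So $\Gamma$ has a basis $\gamma_1,\dots,\gamma_r$ whose first $m$ elements form a basis of $\Gamma\cap C$, and whose other elements are $\Q$-linearly independent modulo $C$. The field $C_0=\Q(\gamma_i,E(\gamma_i):i\leq m)$ lies in $C\cap\Q(c)$. By lemma \ref{lem:constants}, the elements $\rho\gamma_1,\dots,\rho\gamma_m$ are algebraic over $\Qp$, so Schanuel's conjecture gives $\trdeg_\Q C_0\geq m$. Theorem \ref{thm:ax}, applied to $\rho\gamma_i$ and $E(\gamma_i)$ for $i>m$, gives
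$$\trdeg_{C_0}\Q(c)\geq\trdeg_CC(c)\geq(r-m)+(n+l).$$
Adding, we obtain $n+t=\trdeg_\Q\Q(c)\geq r+n+l$.
\end{proof}

First-order statements about the valued field $L$ with parameters $\xi$ can be decided, uniformly in $n$. Indeed, the recursively axiomatized theory of algebraically closed non-trivially valued fields eliminates quantifiers \cite{Robinson}, and the valuation on $\Z[\xi]$ is computable.

\begin{prop}\label{prop:re}
Assume the $p$-adic Schanuel conjecture. The set of existential $\Lexp$-formulas $\varphi$ with $\OO\models\varphi(\xi)$ is recursively enumerable, uniformly in $n$.
\end{prop}

\begin{proof}
Adding variables, we write $\varphi(\xi)$ as $\exists a_1\cdots\exists a_N\ \theta(a,E(a))$. Here $\theta$ is a quantifier-free ring formula with parameters $\xi$, and it includes the conjuncts $a_i=\xi_i$ for $i\leq n$. For each $k$, fix a computable integer polynomial $E_k\equiv E\bmod p^k$.

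A \emph{certificate} consists of integers $r\geq s\geq0$ and $k\geq1$, an $N\times r$ integer matrix $M$, and polynomials $F_1,\dots,F_s,G\in\Z[\xi][U,V]$, subject to two conditions. In them, $H=G\cdot\det(F_j^{(i)})_{i,j\leq s}$, and $z^M$ is the tuple of monomials $\prod_jz_j^{M_{ij}}$.
\begin{enumerate}[(i)]
\item If $y\in L^r$ and $z\in(L^\times)^r$ satisfy $F_1(y,z)=\dots=F_s(y,z)=0$ and $G(y,z)\neq0$, then $\theta(My,z^M)$ holds.
\item Some $y\in\OO^r$ satisfies $v(F_j(y,E_k(y)))\geq k$ for all $j$, and $v(H(y,E_k(y)))<k/2$.
\end{enumerate}
Both are statements about the valued field $L$, so certificates can be recognised. It remains to show that $\varphi(\xi)$ holds if and only if a certificate exists.

Suppose that one exists. Condition (ii) remains true with $E$ in place of $E_k$, and both factors of $H(y,E(y))$ have value less than $k/2$. Apply Hensel's lemma in $K(y)$ to the series $F_j(U,E(U))$, with the last $r-s$ variables fixed. We obtain a common zero $b\in\OO^r$ with $v(b-y)>k/2$. Then $G(b,E(b))\neq0$. Since $E(Mb)=E(b)^M$, condition (i) shows that $a=Mb$ is a witness for $\varphi(\xi)$.

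Conversely, let $a$ be a witness. Choose a basis $b$ of the group generated by its entries, and write $a=Mb$. Take $c$, $\pp$ and $F_1,\dots,F_s$ from lemma \ref{lem:nonsingular}. Clear denominators in the $F_j$, and order $b$ so that $\det(F_j^{(i)}(c))_{i,j\leq s}\neq0$. On $L^r\times(L^\times)^r$, the formula $\theta(MU,V^M)$ is a Boolean combination of finitely many polynomial equations $P=0$. If $P\notin\pp$, put $G_P=P$. If $P\in\pp$, choose $G_P\notin\pp$ with $G_PP\in(F_1,\dots,F_s)$. Let $G$ be the product of the $G_P$, with denominators cleared. At a point where the $F_j$ vanish and $G$ does not, each equation $P=0$ has the same truth value as at $c$. This gives (i). Finally $H(c)\neq0$, so (ii) holds with $y=b$ and any $k>2v(H(c))$.
\end{proof}

\begin{cor}[Zero test]\label{cor:zero}
Assume the $p$-adic Schanuel conjecture. One can decide from a code for $f\in W_n$ whether $f=0$.
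\end{cor}

\begin{proof}
By \eqref{eq:generic} and lemma \ref{lem:definable} with $d=1$, we can compute an existential $\varphi$ such that $f=0$ if and only if $\OO\models\varphi(\xi)$. If $f=0$, proposition \ref{prop:re} will confirm it. If $f\neq0$, then $f\bmod p^k$ is nonzero for some $k$. Run the two searches together.
\end{proof}

\section{Decidability of the $\LW$-sentences}\label{sec:dec}

Let $\LW$ be the language of rings with a function symbol for each code, unary predicates $P_k$ for $k\geq2$, and a binary function symbol $D$. In $\Zp$, we interpret $P_k$ as the set of $k$th powers, including $0$. We put $D(x,y)=x/y$ if $y\neq0$ and $v(x)\geq v(y)$, and $D(x,y)=0$ otherwise.

By Macintyre's theorem \cite{Mac}, the ring $\Zp$ with the predicates $P_k$ eliminates quantifiers. The elimination is effective, since the theory is decidable \cite{AK,Ershov} and we can search for an equivalent formula. By Hensel's lemma, the elements of $1+p^{2v(k)+1}\Zp$ are $k$th powers.

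Call a formula \emph{simple} if it is a Boolean combination of formulas $P_k(f)$ with $f\in W$. Since $x=0$ is equivalent to $P_2(x)\wedge P_2(px)$, every quantifier-free formula without $D$ can be rewritten as a simple one. By Macintyre's theorem, the graph of $D$ is defined by a simple formula.

\begin{lemma}\label{lem:step}
Assume the $p$-adic Schanuel conjecture. Let $\varphi(x,y)$ be simple, with $y=(y_1,\dots,y_n)$ and $n\geq1$. One can compute a formula equivalent in $\Zp$ to $\exists y\,\varphi(x,y)$ which is a finite disjunction of formulas
$$\chi(x)\wedge\exists y_1\cdots\exists y_{n-1}\ \psi(\tau(x),y_1,\dots,y_{n-1}),$$
where $\chi$ is quantifier-free, $\tau$ is a tuple of $\LW$-terms, and $\psi$ is simple.
\end{lemma}

\begin{proof}
For each $f(X,Y)$ occurring in $\varphi$, enumerate finite sets $S$ and codes $g_\alpha$ until the zero test confirms the identity \eqref{eq:finite}. The search ends by lemma \ref{lem:finite}. We now distinguish finitely many quantifier-free cases for $x$. These will be the formulas $\chi$.

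First, for each $f$, either $a_\alpha(x)=0$ for all $\alpha\in S$, or there is $\beta\in S$ such that $a_\beta(x)$ is nonzero and divides all these $a_\alpha(x)$. In the first case $f(x,Y)=0$, and we replace each $P_k(f)$ by a true formula. In the second case, fix $\beta$ and put $t_\alpha=D(a_\alpha(x),a_\beta(x))$. Then
$$f(x,Y)=a_\beta(x)\sum_{\alpha\in S}t_\alpha\,g_\alpha(x,Y).$$
Comparing coefficients, we see that $Y^\beta$ has coefficient $1$ in the sum.

Next, let $t$ be the tuple formed by $x$ and the $t_\alpha$ of all the remaining $f$, and distinguish cases according to its residue modulo $p$. In each case $t=c+px'$, where $c$ is a fixed tuple of integers and $x'=D(t-c,p)$, taken coordinatewise, is a tuple of terms $\tau(x)$. Substituting $c+pX'$ for $t$ above, we obtain $a,h\in W$ with
$$f(x,Y)=a(x')\,h(x',Y).$$
The reduction of $h(X',Y)$ modulo $p$ is a computable polynomial in $Y$ alone. If the case occurs for some $x$, its coefficient of $Y^\beta$ is $1$. So we may discard the cases in which one of these reductions is zero.

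The substitution \eqref{eq:subst} permutes $\Zp^n$, so it does not affect the existence of $y$. For large $N$, it makes all the series $h$ regular in $Y_n$, and we prepare them as $h=u\omega$. For an occurrence of $P_k(f)$, compute an integer polynomial $\tilde u\equiv u\bmod p^{2v(k)+1}$. The values of $u/\tilde u$ on $\Zp$ are $k$th powers of units, so $P_k(ah)$ is equivalent to $P_k(a\tilde u\omega)$.

Each $a\tilde u\omega$ is a polynomial in $Y_n$ whose coefficients are elements of $W$ in the variables $X',Y_1,\dots,Y_{n-1}$. Treat these coefficients as new variables, eliminate $\exists y_n$ by Macintyre's theorem, and substitute them back. The result is the simple formula $\psi$.
\end{proof}

The main theorem is contained in the following statement, since $E\in W$.

\begin{theorem}\label{thm:main}
Assume the $p$-adic Schanuel conjecture. Then the $\LW$-theory of $\Zp$ has effective quantifier elimination and is decidable.
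\end{theorem}

\begin{proof}
Consider $\exists y\,\varphi(x,y)$ with $\varphi$ quantifier-free. Naming the subterms $D(\cdot,\cdot)$ by further existential variables, we may suppose that $\varphi$ is simple. We eliminate the quantifiers by induction on the length $n$ of $y$. Apply lemma \ref{lem:step}, apply the induction hypothesis to each $\exists y_1\cdots\exists y_{n-1}\,\psi(x',y_1,\dots,y_{n-1})$, and then substitute $\tau(x)$ for $x'$. This gives effective quantifier elimination.

It remains to decide quantifier-free sentences. Given $a\in W_0$, we can test whether $a=0$. If not, we can compute $j=v(a)$ by approximation and write $a=p^ju$, with $u$ a unit of $W_0$. Hence we can compute a code for $D(a,b)$ from codes for $a,b\in W_0$, and so a code in $W_0$ for any closed term. Equalities are decided by the zero test. Finally, $P_k(0)$ is true, and $P_k(p^ju)$ holds if and only if $k$ divides $j$ and $u$ is a $k$th power modulo $p^{2v(k)+1}$.
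\end{proof}

\begin{Remark}
\begin{itemize}
\item The theorem covers the trigonometric functions of \cite{Mar2}. Let $\beta$ be integral over $\Zp$, and suppose that its minimal polynomial $Q$ over $\Qp$ has rational coefficients. Then $Q\in W_1$, by lemma \ref{lem:closure}(a). The functions $c_{j,i}$ defined by $E(x\beta^i)=\sum_{j<\deg Q}c_{j,i}(x)\beta^j$ are the coefficients of the remainder of $E(XY^i)$ on division by $Q(Y)$. So they lie in $W_1$, with codes computable from $Q$. The structure $\Z_{pEC}$ of \cite{Mar2}, with its tower of extensions given by a computable sequence of such polynomials, is therefore decidable under the conjecture.
\item The valuation ring of any finite extension of $\Qp$ has the form $\Zp[\beta]$ for such a $\beta$. The functions $c_{j,i}$ interpret it, together with $E$, in $\Zp$. So its theory is decidable under the conjecture as well.
\item The conjecture is needed only for numbers algebraic over $\Qp$, and it enters this section only through corollary \ref{cor:zero}. As $f=0$ is itself expressed by an $\LW$-sentence, we have shown unconditionally that the $\LW$-theory of $\Zp$ is decidable if and only if $W$ has a zero test.
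\end{itemize}
\end{Remark}

\end{document}
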